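\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{theorem}{Theorem}[section]
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\KS}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\Lie}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\mm}{\mathsf m}

\begin{document}

\title{Local conservation laws of Maxwell's equations in curved spacetime,
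with a complete classification for the Kerr family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local conservation laws of all orders are studied for Maxwell's equations on an
arbitrary four dimensional spacetime. Each one is shown to be the sum of a linear
law and a quadratic law, and a quadratic law is determined, modulo laws of lower
weight, by a pair of Killing spinors. The Minkowski count is therefore an upper
bound, and it is attained only by conformally flat metrics. Products of conformal
Killing vectors and valence two Killing spinors of the admissible types always
yield conservation laws, but an example shows that a general Killing spinor need
not. For the Kerr--Newman--(anti) de Sitter black holes, and for twisting
Pleba\'nski--Demia\'nski metrics outside an explicit exceptional set, the
classification is carried out completely and a basis is given in every weight.
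The main step is a proof, based on periods of elliptic integrals, that every
conformal Killing tensor of these metrics, of any rank, is a polynomial in the
Killing vectors and the Carter tensor.
\end{abstract}

\section{Introduction}

Conserved currents are a basic source of information about the evolution of a
field, and the free electromagnetic field has an unusually large supply of them.
In Minkowski space there are linear currents, the currents of the stress-energy
tensor and of Lipkin's zilch tensor, and chiral currents that change sign under
duality. Each has higher order versions formed with conformal Lie derivatives.
Anco and Pohjanpelto \cite{AP} proved that this list is exhaustive and counted the
independent currents in terms of Killing spinors. They later treated all spins,
and also symmetries \cite{AP2,PA}. At the end of \cite{AP} they observed that
their integral formula for currents remains valid in a curved background, and they
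raised the problem of finding the conservation laws there, in particular for the
Kerr metric.

The later work on curved backgrounds concerns low orders or particular currents.
Second order symmetry operators were characterized by Kalnins, McLenaghan and
Williams \cite{KMW} and, in simpler form, by Andersson, B\"ackdahl and Blue
\cite{ABB}. The latter authors also found a new conserved tensor on Kerr
\cite{ABB2} and reported a description of the currents of order at most two
\cite{ABB3}. Grant and Flanagan \cite{GF} used symmetry operators to construct
Kerr currents whose charges reduce to powers of the Carter constant in geometric
optics. Two questions are left open by these results. What form can a conservation
law of arbitrary order take in a curved spacetime? And does the Kerr metric have
conservation laws beyond those that the known operators generate?

We answer both questions. On every spacetime, each conservation law is linear plus
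quadratic, and the quadratic laws are controlled by Killing spinors of the same
types as in flat space. On the Kerr--Newman--(anti) de Sitter spacetimes, the known
operators generate all quadratic laws, and we list a basis. The second result
requires all conformal Killing tensors of these metrics. To our knowledge these
have not been determined before; for Killing tensors of low rank see the computer
calculations of Vollmer \cite{Vollmer}.

As in \cite{AP}, currents are obtained from adjoint symmetries. The induction in
\cite{AP} removes leading terms by factorizing Killing spinors, which is not
possible for a general metric. We replace it by a locality argument based on the
Cauchy problem. For black holes we continue Killing tensors analytically around
cycles of complex null geodesics. The use of monodromy to exclude first integrals
goes back to Ziglin \cite{Ziglin}.

Section~\ref{results} contains the definitions and the statements.
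Section~\ref{prelim} relates currents to adjoint symmetries, which are analyzed in
Section~\ref{adjoint}. The results for general metrics are proved in
Section~\ref{currents}, and those for black holes in Section~\ref{kerr}.
Section~\ref{conclude} records some consequences and the cases left open. Spinor
conventions are those of \cite{PR}.

\section{Main Results}\label{results}

Let $(M,g)$ be a smooth, connected Lorentzian four-manifold that is oriented, time
oriented and spin. No field equation is imposed on $g$. Let $\Lambda^+$ be the
bundle of complex two-forms $F=\phi_{AB}\epsilon_{A'B'}$ and let $\Lambda^-$ be
its conjugate, so that $\Lambda^+\wedge\Lambda^-=0$. Maxwell's equations for the
real field $F+\bar F$ are
\begin{equation}\label{ME}
dF=0,\qquad F\in\Lambda^+ .
\end{equation}
They depend only on the conformal class of $g$. The duality transformation is
$F\to-iF$.

Write $\phi^{(k)}$ for the totally symmetric part of the $k$th covariant
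derivative of $\phi_{AB}$. A \emph{differential function} of order $q$ is a smooth
function of the spacetime point and of $\phi^{(0)},\dots,\phi^{(q)}$. Unless stated
otherwise, identities between differential functions are meant to hold for all
local solutions of \eqref{ME}, and ``linear'' means real-linear. A
\emph{conserved current} is a real three-form valued differential function $\Psi$
with $d\Psi=0$. We discard the field independent part and assume $\Psi[0]=0$. A
current is \emph{trivial} if $\Psi=d\Theta$ for a differential function $\Theta$,
and a \emph{conservation law} is a class of currents modulo trivial ones. The
\emph{weight} of a quadratic current is the largest total number of derivatives in
its terms. Let $\V^w$ be the space of conservation laws represented by quadratic
currents of weight at most $w$, and put $\V^{-1}=0$.

An \emph{adjoint symmetry} is a complex one-form valued differential function $P$
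with $dP\in\Lambda^+$. A field independent adjoint symmetry $\omega$ and a linear
adjoint symmetry $P$ give the conserved currents
\begin{equation}\label{basic}
\Re(\omega\wedge\bar F),\qquad \Psi_P=\tfrac12\Re\big(P[F]\wedge\bar F\big).
\end{equation}

We identify a symmetric spinor field of type $(k,l)$ with a polynomial $s$ of
bidegree $(k,l)$ in $\pi_A,\bar\pi_{A'}$, and we put $p_a=\pi_A\bar\pi_{A'}$. It is
a \emph{Killing spinor} if $p^a\nabla_as=0$, where $\nabla$ acts on the
coefficients. Let $\KS^{k,l}$ be the complex space of Killing spinors of type
$(k,l)$, and $\KS^{n,n}_\R$ the real elements of $\KS^{n,n}$. Products of Killing
spinors are Killing spinors. The elements of $\KS^{n,n}$ are the conformal Killing
tensors, viewed as first integrals of null geodesics that are polynomial in $p$.

\begin{theorem}\label{general}
On any spacetime, every local conservation law of \eqref{ME} is represented by a
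sum $\Re(\omega\wedge\bar F)+\Psi_P$ of currents \eqref{basic}. For each $w\ge0$
there is a linear map
\[
I_w:\V^w\longrightarrow
\begin{cases}
\KS_\R^{w+1,w+1}\oplus\KS^{w-1,w+3}, & w\ge2\text{ even},\\
\KS_\R^{w+1,w+1}, & \text{otherwise},
\end{cases}
\]
whose kernel is $\V^{w-1}$. It sends duality invariant laws into the first summand
and chiral (duality odd) laws into the second.
\end{theorem}

The linear current is non-trivial if $d\omega\ne0$, and trivial if $\omega$ is
exact. So if $H^1(M,\R)=0$, the linear laws correspond bijectively to the solutions
of \eqref{ME} that have a global potential.

\begin{corollary}\label{bound}
On any spacetime $\dim\V^w/\V^{w-1}\le N_w$, where
\[
N_w=\tfrac1{12}(w+2)^2(w+3)^2(2w+5)+
\begin{cases}\tfrac16w(w+1)(w+4)(w+5)(2w+5),& w\text{ even},\\
0,& w\text{ odd}.\end{cases}
\]
If $\dim\V^w=N_0+\dots+N_w$ for some $w$, then $g$ is conformally flat. If $g$ is
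conformally flat and $M$ is simply connected, this equality holds for every $w$.
\end{corollary}

Next we write down explicit currents. For $\kappa\in\KS^{2,0}$ put
$\zeta_{AB}=-2\kappa_{(A}{}^C\phi_{B)C}$ and
\begin{equation}\label{AB}
\begin{aligned}
A_{AA'}&=\bar\kappa_{A'}{}^{B'}\nabla_{BB'}\zeta_A{}^B
 -\tfrac13\zeta_A{}^B\nabla_{BB'}\bar\kappa_{A'}{}^{B'},\\
B_{AA'}&=\kappa_A{}^B\nabla_{CA'}\zeta_B{}^C
 +\tfrac13\zeta_A{}^B\nabla_{CA'}\kappa_B{}^C .
\end{aligned}
\end{equation}
Andersson, B\"ackdahl and Blue \cite[Theorem 11]{ABB} proved that, whenever $F$
solves \eqref{ME}, so do the $\Lambda^+$ parts of $dA$ and of $d\bar B$. Call these
solutions $\A_\kappa F$ and $\B_\kappa F$, and write $A=A_\kappa[F]$. Constant
factors in \eqref{AB} are normalized as in \eqref{symbols} below.

Given real conformal Killing vectors $\xi_1,\dots,\xi_j$ and
$\kappa_0,\dots,\kappa_k\in\KS^{2,0}$, with $n=j+2k\ge1$, define
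\begin{equation}\label{Pmon}
P[F]=\begin{cases}
\iota_{\xi_1}\Lie_{\xi_2}\cdots\Lie_{\xi_j}\A_{\kappa_1}\cdots\A_{\kappa_k}F,& j\ge1,\\
A_{\kappa_1}[\A_{\kappa_2}\cdots\A_{\kappa_k}F],& j=0,
\end{cases}
\qquad
s=\xi_1\cdots\xi_j\,|\kappa_1|^2\cdots|\kappa_k|^2 .
\end{equation}
For $z\in\C$ let
\begin{equation}\label{Psipm}
\Psi^+=\tfrac12\Re\big(i^nP[F]\wedge\bar F\big),\qquad
\Psi^-=\tfrac12\Re\big(z\,P[\B_{\kappa_0}F]\wedge\bar F\big)\quad(n\text{ odd}).
\end{equation}

\begin{theorem}\label{lift}
On any spacetime the currents \eqref{Psipm} are conserved. The current $\Psi^+$ is
duality invariant with $I_{n-1}(\Psi^+)=s$, and $\Psi^-$ is chiral with
$I_{n+1}(\Psi^-)=z\bar\kappa_0^2s$.
\end{theorem}

In Minkowski space these products span the target of $I_w$, and one recovers the
classification in \cite{AP}. It would be natural to expect that $I_w$ is always
onto. This is false.

\begin{proposition}\label{counter}
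For $g=dt^2-dx^2-dy^2-dz^2/(x+y)$, with $x+y>0$ and $z\in\R/\mathbb Z$, the Killing
tensor $p_x^2+xp_z^2$ is not in the image of $I_1$.
\end{proposition}

We turn to black holes. Consider Carter's form of the metric \cite{Carter},
\begin{equation}\label{carter}
g=\frac{Q(r)(d\tau+y^2d\psi)^2-\tilde Q(y)(d\tau-r^2d\psi)^2}{r^2+y^2}
-(r^2+y^2)\Big(\frac{dr^2}{Q(r)}+\frac{dy^2}{\tilde Q(y)}\Big),
\end{equation}
where $Q\neq0$, $\tilde Q>0$ and $r^2+y^2>0$. We assume that $Q,\tilde Q$ are real
polynomials of degree at most four, and that
\begin{equation}\label{hyp}
\tilde Q(y)\not\equiv Q(iy),\qquad Q\text{ and }\tilde Q\text{ are not both monomials}.
\end{equation}
The Kerr--Newman--(anti) de Sitter metric with rotation parameter $a\ne0$, mass $m$
and charge $e$ has
\[
Q=(r^2+a^2)(1-\tfrac13\Lambda r^2)-2mr+e^2,\qquad
\tilde Q=(a^2-y^2)(1+\tfrac13\Lambda y^2).
\]
It satisfies \eqref{hyp} whenever $(m,e)\ne(0,0)$, with no restriction on the size
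of $a$, $e$ or $\Lambda$. The twisting Pleba\'nski--Demia\'nski metrics \cite{PD},
which add NUT charge and acceleration, are conformal to metrics \eqref{carter}.
For $a=0$ the metric is
\begin{equation}\label{static}
g=h\,dt^2-h^{-1}dr^2-r^2d\Omega^2,\qquad
h=1-\frac{2m}r+\frac{e^2}{r^2}-\frac{\Lambda r^2}3,\qquad (m,e)\ne(0,0).
\end{equation}

Both metrics have a Killing spinor $\kappa$ proportional to $o_{(A}\iota_{B)}$ in a
principal spin frame, and we normalize it so that $K=|\kappa|^2$ is Carter's
constant on null covectors \cite{WP,FKK}. For \eqref{carter} put $E=p_\tau$,
$L=p_\psi$ and $\mathcal P=\C[E,L,K]$, where $K$ has degree two. For \eqref{static}
put $E=p_t$ and $\mathcal P=\C[E,L_1,L_2,L_3]$, where $\mathbf L=(L_1,L_2,L_3)$ is
the angular momentum; in this case $K=|\mathbf L|^2$.

\begin{theorem}\label{KSthm}
On any connected open set of a spacetime \eqref{carter} satisfying \eqref{hyp}, or
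of a spacetime \eqref{static},
\[
\bigoplus_{n\ge0}\KS^{n,n}=\mathcal P,\qquad
\bigoplus_{n\ge0}\KS^{n,n+4}=\bar\kappa^2\,\mathcal P .
\]
\end{theorem}

\begin{theorem}\label{kerrthm}
For the spacetimes of Theorem~\ref{KSthm}, and all metrics conformal to them, every
$I_w$ is onto. A basis of $\V^w$ is formed by
\begin{itemize}
\item the currents $\Psi^+$, one for each monomial $s\in\mathcal P$ of degree
$1\le n\le w+1$;
\item the currents $\Psi^-$ with $\kappa_0=\kappa$ and $z=1,i$, one pair for each
monomial $s\in\mathcal P$ of odd degree $n\le w-1$.
\end{itemize}
Together with the linear currents, these span all local conservation laws. The
number of basis currents of weight exactly $w$ is
\[
\begin{array}{c|c|c}
 &\text{duality invariant}&\text{chiral ($w$ even; none for $w$ odd)}\\ \hline
\text{rotating \eqref{carter}}&\lfloor (w+3)^2/4\rfloor& w(w+2)/2\\[2pt]
\text{spherical \eqref{static}}&\binom{w+4}{3}&2\binom{w+2}{3}
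\end{array}
\]
\end{theorem}

For example, Kerr has $2$, $4$ and $6+4$ independent laws of weights $0$, $1$ and
$2$, against $15$, $84$ and $300+378$ in Minkowski space. By unique continuation of
Killing spinors, both theorems persist on any connected extension on which the
Killing vectors and $\kappa$ remain smooth. This includes the usual extensions
across the axis and the horizons.

\begin{remark}
Neither condition in \eqref{hyp} can simply be omitted. If
$\tilde Q(y)\equiv Q(iy)$, the metric has constant curvature. If $Q$ and $\tilde Q$
are monomials of the same degree $k$, then
$r\partial_r+y\partial_y+(3-k)\tau\partial_\tau+(1-k)\psi\partial_\psi$ is an
additional conformal Killing vector.
\end{remark}

\section{Preliminaries}\label{prelim}

We use four standard facts.

(a) For an arbitrary section $F$ of $\Lambda^+$, the $k$th covariant derivative of
$\phi$ is the sum of $\phi^{(k)}$, a linear expression in the $\phi^{(j)}$ with
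$j<k$, and a linear expression in the derivatives of $dF$ of order less than $k$.
This is the exactness of the Maxwell field in the sense of
\cite[\S\S5.10--5.11]{PR}.

(b) For a small spacelike ball $\Sigma$, pullback identifies $\Lambda^+|_\Sigma$
with the bundle of complex two-forms of $\Sigma$. Each closed two-form on $\Sigma$
is the Cauchy datum of a unique solution near $\Sigma$, and propagation speed is
finite. Closed two-forms in three dimensions have $(k+1)(k+3)$ free Taylor
coefficients of order $k$, which is the number of components of $\phi^{(k)}$.
Hence finitely many $\phi^{(k)}$ can be prescribed freely at a point.

(c) Killing spinors of a given type correspond to the parallel sections of a linear
connection built from the metric and its derivatives. The rank of the bundle is the
dimension of the space of such Killing spinors in Minkowski space
\cite[\S2]{BCEG}. In particular, on a connected manifold, a Killing spinor that
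vanishes on an open set is zero.

(d) Let a form of degree less than four depend linearly on finitely many
derivatives of a section $G$, and be closed for all $G$. Then it is the exterior
derivative of a form of the same kind. The coefficients of the primitive are
linear in the original coefficients and their covariant derivatives \cite{Wald}.

For a differential function $T$ we write
$\delta T_F(G)=\frac d{d\lambda}T[F+\lambda G]\big|_{\lambda=0}$. The next lemma is
a covariant version of the constructions in \cite[Sec.~III]{AP}.

\begin{lemma}\label{char}
For every conserved current $\Psi$ there is an adjoint symmetry $P$ such that, for
all solutions $F$ and $G$,
\begin{equation}\label{star}
\delta\Psi_F(G)=\Re\big(P[F]\wedge\bar G\big)+d\Theta_F(G),
\end{equation}
where $\Theta$ is a differential function of $F$ and $G$, linear in $G$. Hence
$\Psi$ is equivalent to
\begin{equation}\label{homotopy}
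\int_0^1\Re\big(P[\lambda F]\wedge\bar F\big)\,d\lambda .
\end{equation}
The two-form $S_\Psi=dP$ depends only on the conservation law of $\Psi$. If $\Psi$
is quadratic of weight at most $w$, then $P$ can be taken linear and of order at
most $w$.
\end{lemma}

\begin{proof}
Let $F$ be a solution and $G$ an arbitrary section. The four-form
$d\,\delta\Psi_F(G)$ vanishes when $dG=0$. By (a) and (b) it is therefore a linear
differential operator applied to $dG$. Integration by parts gives
\[
d\,\delta\Psi_F(G)=-\Re(P\wedge d\bar G)+d\,\Upsilon(dG),
\]
where $P$ and the coefficients of the linear operator $\Upsilon$ are differential
functions of $F$. Counting derivatives in this step gives the last assertion.

The three-form $\delta\Psi_F(G)-\Re(P\wedge\bar G)-\Upsilon(dG)$ has exterior
derivative $-\Re(dP\wedge\bar G)$. Integrating for compactly supported $G$ shows
that $dP\in\Lambda^+$. The three-form is then closed for all $G$, and (d) gives
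\eqref{star}. Formula \eqref{homotopy} follows from
$\Psi[F]=\int_0^1\delta\Psi_{\lambda F}(F)\,d\lambda$.

Suppose that $\Psi$ is trivial and that $P$ satisfies \eqref{star}. Let $G$ have
Cauchy datum $d\alpha$, where $\alpha$ is a compactly supported one-form on a small
spacelike ball $\Sigma$. Then
\[
0=\int_\Sigma\Re(P\wedge d\bar\alpha)=\int_\Sigma\Re(dP\wedge\bar\alpha).
\]
So $dP$ pulls back to zero on $\Sigma$, and $dP=0$ by (b). By linearity, $S_\Psi$
is well defined on conservation laws.
\end{proof}

\section{Classification of adjoint symmetries}\label{adjoint}

A linear differential function of order at most $n$ is the sum of a complex-linear
part and an antilinear part. The \emph{symbol} of each part is obtained by keeping
the terms of order $n$ and replacing $\phi^{(n)}$ by the product of $n+2$ factors
$\pi$ and $n$ factors $\bar\pi$. Both symbols vanish if and only if the order is
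less than $n$. By (a), applying $\nabla_a$ raises the order by one and multiplies
the symbols by $p_a$.

A \emph{symmetry} is a linear, $\Lambda^+$ valued differential function $S$ with
$dS=0$. Its complex-linear and antilinear parts are again symmetries, as one sees
by replacing $F$ with $iF$. The following argument is familiar from the theory of
higher symmetries of the Laplacian \cite{Eastwood}.

\begin{lemma}\label{symbol}
The two symbols of a symmetry of order at most $n$ are $s\,\pi_A\pi_B$ and
$s'\pi_A\pi_B$, with $s\in\KS^{n,n}$ and $s'\in\KS^{n-2,n+2}$ ($s'=0$ if $n<2$). A
symmetry on a connected open set that vanishes on a non-empty open subset is zero.
\end{lemma}

\begin{proof}
Let $s_{AB}$ be either symbol. The terms of order $n+1$ in $dS=0$ give
$\pi^As_{AB}=0$. Thus $s_{AB}$ is $\pi_A\pi_B$ times a polynomial, and the
bidegrees are as stated.

Every solution satisfies a wave equation in which $\Box\phi$ is a curvature term of
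order zero. Since $S[F]$ is a solution, $\Box S$ has order at most $n$. Since the
commutator of $\Box$ with $k$ covariant derivatives has order at most $k$, direct
differentiation shows that the symbol of order $n+1$ of $\Box S$ is
$2p^a\nabla_as_{AB}$. Hence $s$ and $s'$ are Killing spinors. The last statement
follows from (c) by descending induction on $n$.
\end{proof}

We call $(s,s')$ the symbol of $S$. If $S_1$ has symbol $(s_1,0)$ and $S_2$ has
symbol $(s_2,s_2')$, then $S_1S_2$ has symbol $(s_1s_2,s_1s_2')$.

\begin{lemma}\label{gauge}
Let $P$ be a one-form valued differential function.
\begin{itemize}
\item[(i)] If $P$ is linear and $dP$ has order at most $n$, then $P-d\chi$ has order
at most $n-1$ for some linear $\chi$. For $n=0$ this means $P=d\chi$.
\item[(ii)] If $dP=0$ and $P[0]=0$, then $P=d\chi$ for some differential function
$\chi$.
\end{itemize}
\end{lemma}

\begin{proof}
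(i) Suppose that $P$ has order $k\ge n$, and let $\hat P$ be one of its symbols.
Then $p\wedge\hat P=0$. The components $\pi_A\bar\pi_{A'}$ of $p$ have no common
factor, so $\hat P=\hat\chi\,p$ for a polynomial $\hat\chi$. Its bidegree is that of
a symbol of order $k-1$, and it is zero if $k=0$. Subtracting the exterior
derivative of a linear function with this symbol, for each of the two parts, lowers
the order of $P$. Repeat.

(ii) Apply (i) to $\delta P_F$ for each solution $F$. The procedure uses finitely
many differentiations and linear operations on the coefficients. It therefore gives
$\delta P_F(G)=d\chi_F(G)$ with $\chi_F$ a differential function of $F$. Take
$\chi[F]=\int_0^1\chi_{\lambda F}(F)\,d\lambda$.
\end{proof}

\begin{theorem}\label{affine}
On any spacetime, every adjoint symmetry has the form $P=\omega+P_1+d\chi$, where
$\omega$ is a field independent adjoint symmetry and $P_1$ is a linear adjoint
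symmetry.
\end{theorem}

\begin{proof}
Put $S=dP$. For each solution $F$, the linearization $\delta S_F$ is a symmetry on
the domain of $F$. We claim that it equals $\delta S_0$.

Fix a point $x$ in that domain and a small spacelike ball $\Sigma$ through $x$.
Write the Cauchy datum of $F$ as $d\alpha$. Choose a cutoff function $b$, compactly
supported in $\Sigma$ and equal to $1$ near $x$. Let $F'$ be the solution with datum
$d(b\alpha)$ on a connected neighborhood of $\Sigma$. By (b), $F'=F$ near $x$ and
$F'=0$ on some open set. The symmetry $\delta S_{F'}-\delta S_0$ vanishes on that
set, so it is zero by Lemma~\ref{symbol}. Therefore
$\delta S_F=\delta S_{F'}=\delta S_0$ near $x$, as claimed.

It follows that $S[F]=S[0]+\delta S_0(F)$. Put $\omega=P[0]$ and $P_1=\delta P_0$,
and apply Lemma~\ref{gauge}(ii) to $P-\omega-P_1$.
\end{proof}

\section{Classification of currents}\label{currents}

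\subsection{Quadratic currents and their symbols}

\begin{lemma}\label{parity}
Let $P$ be a linear adjoint symmetry of order at most $n-1$, and let $(s,s')$ be
the symbol of order $n$ of $dP$. Then $S_{\Psi_P}$ has symbol
\begin{equation}\label{proj}
\Big(\tfrac12\big(s+(-1)^n\bar s\big),\ \tfrac12\big(1-(-1)^n\big)s'\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde P$ be the adjoint symmetry that Lemma~\ref{char} assigns to $\Psi_P$.
In its construction, every term that involves curvature or a derivative of a
coefficient of $P$ has lower order. So the symbol of $\tilde P$ at a point is found
from that of $P$ at the same point, by the formula that holds in Minkowski space for
homogeneous operators with constant coefficients. We may assume that we are in this
case. Then $\Theta$ in \eqref{star} has constant coefficients too.

Write $\pi_A\pi_B\epsilon_{A'B'}=p\wedge\mm$ with $\mm$ a complex null covector.
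Take plane waves $F=f(v)\,p\wedge\mm$ and $G=h(v)\,p\wedge\mm$, where $v=p_ax^a$ and
$f,h$ are complex functions with a common period. Modulo multiples of $p$,
\[
P[F]=\big(sf^{(n-1)}+s'\bar f^{(n-1)}\big)\mm .
\]
The three-form $\mm\wedge p\wedge\bar\mm$ is non-zero and purely imaginary. Hence
$\Re(P[F]\wedge\bar G)$ is a fixed non-zero three-form times
$\Im[(sf^{(n-1)}+s'\bar f^{(n-1)})\bar h]$. Integration by parts over a period
gives
\[
\int\Im\big[(sh^{(n-1)}+s'\bar h^{(n-1)})\bar f\,\big]\,dv
=(-1)^{n-1}\int\Im\big[(-\bar sf^{(n-1)}+s'\bar f^{(n-1)})\bar h\big]\,dv .
\]
Now $2\,\delta(\Psi_P)_F(G)=\Re(P[F]\wedge\bar G)+\Re(P[G]\wedge\bar F)$, and
$d\Theta$ has mean zero. Averaging \eqref{star} over a period, with $f$ and $h$
arbitrary, yields \eqref{proj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Insert the decomposition of Theorem~\ref{affine} into \eqref{homotopy}. The term
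$d\chi$ contributes a trivial current, since $d\chi\wedge\bar F=d(\chi\bar F)$. What
remains is $\Re(\omega\wedge\bar F)+\Psi_{P_1}$.

Let $\Psi$ be quadratic of weight at most $w$, and put $n=w+1$. By
Lemma~\ref{char}, $\Psi$ is equivalent to $\Psi_P$, where $P$ is linear of order at
most $w$ and $dP=S_\Psi$. Thus the symbol $(s,s')$ of $S_\Psi$ is fixed by the map
\eqref{proj}. This says that $i^{-n}s$ is real, and that $s'=0$ if $n$ is even.
Define
\[
I_w(\Psi)=(i^{-n}s,\ s').
\]
By Lemma~\ref{symbol} this lies in the stated space.

If $\Psi\in\V^{w-1}$, then $S_\Psi$ has order at most $w$, so $I_w(\Psi)=0$.
Conversely, let $I_w(\Psi)=0$. By Lemma~\ref{gauge}(i) we can lower the order of
$P$ to $w-1$ by subtracting some $d\chi$. This changes $\Psi_P$ by a trivial
current, so $\Psi\in\V^{w-1}$.

Finally, the complex-linear part of $P$ gives a duality invariant current and the
antilinear part gives a chiral one. By Lemma~\ref{parity} they are mapped to the
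first and second summands respectively.
\end{proof}

\subsection{Explicit currents}

\begin{proof}[Proof of Theorem~\ref{lift}]
Put $\nu_A=\kappa_A{}^C\pi_C$, so that $\kappa=\pi_A\nu^A$. The symbol of
$\zeta_{AB}$ is $-2\nu_{(A}\pi_{B)}$. From \eqref{AB}, the symbols of $A_{AA'}$ and
$B_{AA'}$ are $-\kappa\,\pi_A\bar\nu_{A'}$ and $-\kappa\,\nu_A\bar\pi_{A'}$. After
rescaling $A$ and $B$ by non-zero constants, the symmetries
\begin{equation}\label{symbols}
\Lie_\xi,\quad\A_\kappa,\quad\B_\kappa\qquad\text{have symbols}\qquad
(\xi,0),\quad(|\kappa|^2,0),\quad(0,\bar\kappa^2).
\end{equation}

The $\Lambda^-$ part of $dA$ equals $dA-\A_\kappa F$, so it is closed, and its
conjugate is an antilinear symmetry of order at most two. Its symbol of order two
vanishes because the symbol of $A_{AA'}$ contains the factor $\pi_A$. By
Lemma~\ref{symbol} it is zero, and so $dA_\kappa[F]=\A_\kappa F$. Also
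$d\iota_\xi F=\Lie_\xi F$ for every solution $F$.

Therefore $P$ in \eqref{Pmon} is a complex-linear adjoint symmetry of order at most
$n-1$, and $dP$ has symbol $(s,0)$. Likewise $zP[\B_{\kappa_0}F]$ is an antilinear
adjoint symmetry of order at most $n+1$, whose exterior derivative has symbol
$(0,z\bar\kappa_0^2s)$. Apply Lemma~\ref{parity} to $i^nP[F]$ and to
$zP[\B_{\kappa_0}F]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bound}]
By \cite[Lemma~4.1]{AP}, $N_w$ is the real dimension of the target of $I_w$ in
Minkowski space. The bound follows from Theorem~\ref{general} and (c). If
$\dim\V^w=N_0+\dots+N_w$, then $\dim\V^0=15$. So there are fifteen independent
conformal Killing vectors, which forces conformal flatness \cite{Eisenhart}.

If $M$ is simply connected and conformally flat, the connections in (c) are flat
and local Killing spinors extend to $M$. By the same lemma of \cite{AP}, the
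elements of $\KS^{n,n}$ are sums of products of conformal Killing vectors, and
those of $\KS^{n,n+4}$ are sums of such products multiplied by two elements of
$\KS^{0,2}$. A product of two elements is a combination of squares. So
Theorem~\ref{lift} shows that every $I_w$ is onto.
\end{proof}

\subsection{An obstruction}

\begin{proof}[Proof of Proposition~\ref{counter}]
Let $T^{ab}p_ap_b=p_x^2+xp_z^2$. It Poisson commutes with the Hamiltonian. If it
were in the image of $I_1$, it would be the symbol of a complex-linear symmetry of
order two. By \cite[Theorem~25]{ABB}, the leading coefficient of such a symmetry
satisfies the auxiliary condition (A1) of that paper. In tensor form, (A1) says that
for some complex vector field $X$,
\begin{equation}\label{A1}
\text{the trace-free part of }\Lie_Xg_{ab}\text{ equals }{}^*C_{acbd}T^{cd},
\end{equation}
where ${}^*C$ is the dual Weyl tensor. Averaging over $z$, we may assume that $X$ is
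independent of $z$.

Put $h=(x+y)^{-1/2}$. The metric is the product of a time axis and a
three-manifold. So in an orthonormal frame $C_{0ijk}=0$, and $C_{0i0j}$ is a
non-zero constant times the trace-free spatial Ricci tensor. The only off-diagonal
entry of the latter is $\pm h_{xy}/h$, while $T$ has spatial components
$\operatorname{diag}(1,0,xh^2)$. It follows that the $xz$ coordinate component on
the right of \eqref{A1} vanishes, and that the $tz$ component is $c\,h_{xy}$ with
$c\neq0$ constant. The corresponding components of \eqref{A1} are
\[
h^2\partial_xX^z=0,\qquad -h^2\partial_tX^z=c\,h_{xy}.
\]
They imply that $h_{xy}/h^2=\frac34(x+y)^{-3/2}$ is independent of $x$, which is
false.
\end{proof}

\section{Killing spinors of black hole spacetimes}\label{kerr}

By (c), it suffices to prove Theorem~\ref{KSthm} near one point. Both metrics are
analytic, and so is the connection in (c). Hence a local conformal Killing tensor
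is analytic, and it continues along every path in the complexified spacetime that
avoids the singularities of the metric and of its inverse.

\subsection{Separation of variables}

For the metric \eqref{carter} put
\[
r_1=r,\quad r_2=iy,\quad Q_1=Q,\quad Q_2(r_2)=\tilde Q(-ir_2),\quad
W(r)=Er^2+L,\quad u_j=Q_j(r_j)\,p_{r_j}.
\]
Then
\[
(r_1^2-r_2^2)\,g^{ab}p_ap_b=K_1-K_2,\qquad
K_j=\frac{W(r_j)^2-u_j^2}{Q_j(r_j)} .
\]
On the null cone $K_1=K_2=K$, that is,
\begin{equation}\label{curves}
u_j^2=R_j(r_j),\qquad R_j=W^2-KQ_j .
\end{equation}
We write $c=(E,L,K)$. For generic $c$ the quartic $R_j$ has four simple roots (take
$K$ small), so \eqref{curves} defines an elliptic curve $\Gamma_j$. Tensors continue
along all paths in
\[
\mathcal X=\{(r_1,r_2,\tau,\psi)\in\C^4:\ Q_1(r_1)Q_2(r_2)(r_1^2-r_2^2)\ne0\}.
\]

The Hamiltonian vector field of $-\frac12K_j$ is tangent to the null cone, preserves
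$c$, and takes polynomials in the momenta to polynomials. At fixed $c$ it is
\[
Z_j=u_j\partial_{r_j}-\frac{W(r_j)}{Q_j(r_j)}\big(r_j^2\partial_\tau+\partial_\psi\big).
\]
The fields $Z_1,Z_2,\partial_\tau,\partial_\psi$ commute, and $Z_1-Z_2$ generates
the null geodesics. So a polynomial $f$ on the cone is a conformal Killing tensor if
and only if $Z_1f=Z_2f$. We denote the common value by $Zf$. Thus
$\partial_\tau,\partial_\psi,Z$ are commuting operators on conformal Killing
tensors.

By \eqref{curves}, a polynomial on the cone has a unique expression
\begin{equation}\label{expand}
f=A+u_1B_1+u_2B_2+u_1u_2C,
\end{equation}
where $A,B_1,B_2,C$ are polynomials in $c$ whose coefficients are functions of
position. Put $D_jB=R_j\partial_{r_j}B+\frac12R_j'B$, so that
$u_j\partial_{r_j}(u_jB)=D_jB$. For $B$ polynomial in $c$,
\begin{equation}\label{inj}
D_jB=0\quad\Longrightarrow\quad B=0 .
\end{equation}
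Indeed, $R_jB^2$ is then independent of $r_j$, whereas at two generic values of
$r_j$ the $R_j$ are non-proportional irreducible polynomials in $c$. If $f$ is
independent of $\tau$ and $\psi$, then
\begin{equation}\label{Zf}
Z_1f=D_1B_1+u_1\partial_{r_1}A+u_2D_1C+u_1u_2\,\partial_{r_1}B_2,
\end{equation}
and similarly for $Z_2f$. Together with \eqref{inj} this proves:

\begin{lemma}\label{kernel}
The common kernel of $\partial_\tau,\partial_\psi,Z$ on conformal Killing tensors is
$\mathcal P=\C[E,L,K]$.
\end{lemma}

We will show that the three operators act nilpotently, and then that they vanish.

\subsection{Nilpotency}

\begin{lemma}\label{nilp}
Assume \eqref{hyp}. Every conformal Killing tensor is annihilated by some power of
each of $\partial_\tau$, $\partial_\psi$ and $Z$.
\end{lemma}

\begin{proof}
Let $V$ be the finite dimensional space of germs of conformal Killing tensors of a
given rank at a base point of $\mathcal X$. Let $V_{\mu\nu}\ne0$ be a joint
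eigenspace of $\partial_\tau,\partial_\psi$, with eigenvalues $\mu,\nu$. The
countable group $\pi_1(\mathcal X)$ acts on $V_{\mu\nu}$ by continuation. So the set
$\mathcal S$ of numbers $k$ for which $e^k$ is an eigenvalue of one of these
monodromy operators is countable. Let $c$ vary in a small ball $\Omega$ of generic
values, and choose branches of $u_1,u_2$ at the base point.

\emph{Step 1: reduction to an entire function.}
Fix $c$ and put $z_j=\int dr_j/u_j$, so that $r_j$ is an elliptic function of $z_j$.
Let
\[
\theta_j=\frac{(\mu r_j^2+\nu)W(r_j)}{Q_j(r_j)}\,\frac{dr_j}{u_j}.
\]
On the level set of $c$, the equation $Z_1f=Z_2f$ for $f\in V_{\mu\nu}$ says that
\begin{equation}\label{Phi}
f=\exp\Big(\mu\tau+\nu\psi+\int\theta_1+\int\theta_2\Big)\,\Phi_f(z_1+z_2)
\end{equation}
for a holomorphic germ $\Phi_f$ in one variable.

The germ $\Phi_f(z_1+z_2)$ continues along every path in the complement of the
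analytic curve $\mathcal D\subset\C^2$ on which $r_j=\infty$, $Q_j(r_j)=0$ or
$r_1=\pm r_2$. The curve $\mathcal D$ contains no line $z_1+z_2=\text{const}$. For
on such a line we would have $r_1=\pm r_2$ identically, hence $u_1^2=u_2^2$, and
hence $Q_1(r)\equiv Q_2(\pm r)$. Since $Q$ and $\tilde Q$ are real, either sign
contradicts \eqref{hyp}.

The group $\pi_1(\C^2\setminus\mathcal D)$ is generated by loops that run to a
generic point of $\mathcal D$, circle it, and return. The small circle can be taken
inside a line $z_1+z_2=\text{const}$, so it does not change a function of
$z_1+z_2$. Thus the continuation is single valued. Each of these lines meets
$\mathcal D$ in a discrete set, so $\Phi_f$ is an entire function.

\emph{Step 2: constant periods.}
Choose $j$ such that $Q_j$ is not a monomial, and drop this index from $r_j$, $u_j$,
$Q_j$, $R_j$, $\theta_j$, $\Gamma_j$. Let $\gamma_1,\gamma_2$ be a homology basis of
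$\Gamma$ made of loops at the base point. Choose them so that, with the other
coordinates fixed, they project to loops in $\mathcal X$. Put
\[
\varpi_l=\oint_{\gamma_l}\frac{dr}u,\qquad \vartheta_l=\oint_{\gamma_l}\theta
\qquad(l=1,2).
\]
By \eqref{Phi}, the monodromy along $\gamma_l$ acts on the finite dimensional space
$V_c=\{\Phi_f:f\in V_{\mu\nu}\}$ by
$\Phi(\alpha)\mapsto e^{\vartheta_l}\Phi(\alpha+\varpi_l)$. In particular $V_c$ is
invariant under the two translations.

Let $\Phi$ be a common eigenvector of the translations. Then $\Phi'/\Phi$ is an
elliptic function whose poles are simple with positive residues. The residues sum to
zero, so there are no poles, and $\Phi$ is a multiple of $e^{\lambda\alpha}$. As
$V_c$ is a quotient of $V_{\mu\nu}$, we get
\begin{equation}\label{per}
\lambda\varpi_l+\vartheta_l=k_l\in\mathcal S,\qquad l=1,2 .
\end{equation}
For each pair $(k_1,k_2)\in\mathcal S^2$, the set of $c\in\Omega$ for which
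\eqref{per} has a solution $\lambda$ is analytic. Remove from $\Omega$ those of
these countably many sets that are proper, and also the proper analytic set where
$V_c=0$. A dense set $\Omega^\circ$ remains. For $c\in\Omega^\circ$, each exponent
$\lambda$ as above is the value at $c$ of a holomorphic function $\lambda$ on
$\Omega$ such that
\[
\eta=\lambda\,\frac{dr}u+\theta
\]
has constant periods over $\gamma_1$ and $\gamma_2$.

\emph{Step 3: differentiation of the periods.}
Put $N=K(\mu r^2+\nu)+\lambda W$. Using $u^2-W^2=-KQ$ we find
\[
\partial_L\eta=(\partial_L\lambda)\frac{dr}u-N\frac{dr}{u^3},\qquad
\partial_E\eta=(\partial_E\lambda)\frac{dr}u-r^2N\frac{dr}{u^3}.
\]
These differentials are odd in $u$. They have at most double poles at the branch
points, no other poles, no residues and zero periods. So each has the form
$d(H/u)$ with $H$ a polynomial of degree at most two. For a polynomial $G$ define
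\[
\langle G\rangle=\sum_{R(\rho)=0}\frac{G(\rho)}{R'(\rho)^2}.
\]
Comparing the double poles gives $N(\rho)=\frac12H(\rho)R'(\rho)$ for the first
differential, and the same relation with $r^2N$ for the second. Since
$\deg H\le\deg R-2$, we have $\sum H(\rho)/R'(\rho)=0$. Hence
$\langle N\rangle=\langle r^2N\rangle=0$. The polynomial $N$ is a combination of $1$
and $r^2$, so it vanishes wherever
\[
\Delta=\langle1\rangle\langle r^4\rangle-\langle r^2\rangle^2
\]
is non-zero. We claim that the rational function $\Delta(c)$ is not identically
zero.

Suppose first that $Q$ is not odd. Fix generic $E,L$, put $r_0^2=-L/E$, and let
$K\to0$. Two roots of $R$ tend to each of $\pm r_0$. At these roots $W^2=KQ$ and
$R'^2=16KE^2r_0^2Q(\pm r_0)(1+O(K^{1/2}))$, and $W$ has opposite signs, to leading
order, at the two roots of each pair. Therefore
\[
K\langle1\rangle\to\frac{Q(r_0)^{-1}+Q(-r_0)^{-1}}{8E^2r_0^2},\qquad
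\langle W^2\rangle\to\frac1{4E^2r_0^2},\qquad \langle W\rangle=O(1).
\]
Since $E^2\Delta=\langle1\rangle\langle W^2\rangle-\langle W\rangle^2$, the limit of
$K\Delta$ is non-zero.

If $Q$ is odd, then $Q=q_1r+q_3r^3$ with $q_1q_3\ne0$. Take $L=0$, $K=1$ and let
$E\to0$. Three roots of $R$ tend to the roots of $Q$, and the fourth is asymptotic
to $q_3/E^2$. This gives
\[
\langle1\rangle\to\frac3{2q_1^2},\qquad
\langle r^2\rangle\to-\frac1{2q_1q_3},\qquad
\langle r^4\rangle\to\frac3{2q_3^2},\qquad
\Delta\to\frac2{q_1^2q_3^2}\neq0 .
\]

This proves the claim. Hence $N=0$ on $\Omega$, that is,
$K\mu+\lambda E=K\nu+\lambda L=0$. Eliminating $\lambda$ gives $\mu L=\nu E$ on
$\Omega$. So $\mu=\nu=0$, and then $\lambda=0$.

\emph{Step 4: conclusion.}
We have shown that $\partial_\tau$ and $\partial_\psi$ are nilpotent on $V$. Now let
$f\in V_{00}$ and $c\in\Omega^\circ$. Every common eigenvector of the translations
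on $V_c$ is constant, so both translations are unipotent. Thus
$\Phi_f(\alpha+n_1\varpi_1+n_2\varpi_2)$ is a polynomial in the integers $n_1,n_2$,
of degree less than $\dim V$ in each. By Liouville's theorem $\Phi_f$ is a
polynomial of degree less than $2\dim V$. The operator $Z$ acts on $\Phi_f$ as
$d/d\alpha$. So $Z^{2\dim V}f$ vanishes on the level sets over $\Omega^\circ$, and
hence identically.

For general $f$, use induction on the least $k$ such that all $k$-fold derivatives
of $f$ in $\tau,\psi$ vanish. By the induction hypothesis, some power of $Z$
annihilates $\partial_\tau f$ and $\partial_\psi f$. That power of $Z$ sends $f$ to
a tensor independent of $\tau$ and $\psi$, which a further power annihilates.
\end{proof}

\subsection{Vanishing of the nilpotent part}

\begin{lemma}\label{unip}
Assume \eqref{hyp}. Let $f$ be a conformal Killing tensor such that
$f_\tau=\partial_\tau f$, $f_\psi=\partial_\psi f$ and $f_Z=Zf$ lie in $\mathcal P$.
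Then $f_\tau=f_\psi=f_Z=0$.
\end{lemma}

\begin{proof}
Expand $f-\tau f_\tau-\psi f_\psi$ as in \eqref{expand}. By \eqref{Zf}, $B_j$ depends
only on $r_j$ and $c$, and
\begin{equation}\label{Beq}
D_jB_j=(f_\tau r_j^2+f_\psi)\frac{W(r_j)}{Q_j(r_j)}+f_Z .
\end{equation}
The function $B_j$ continues along every path in $\{Q_j\ne0\}$, since the other
variable can be moved to avoid $r_1=\pm r_2$. By \eqref{inj} it is single valued.

Fix a generic $c$ and drop the index $j$. On $\Gamma$ the function $uB$ is a single
valued primitive of
\[
\big((f_\tau r^2+f_\psi)W/Q+f_Z\big)\,dr/u .
\]
At a root of $Q$ of multiplicity $k$, this differential has a pole of order at most
$k$ and $u\ne0$. So $\beta=QB$ is entire and vanishes at each root of $Q$. At
infinity the differential is $O(r^{2-\deg Q})\,dr$, and $u$ grows like $r^2$. Hence
\[
\beta=\beta_0+\beta_1r+\beta_2r^2,\qquad\text{with }\beta_2=0\text{ if }\deg Q<4 .
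\]
In other words, the binary quadratic form $\beta$ vanishes at every root on the
Riemann sphere of the binary quartic form $Q$. It follows that
$\chi=\beta Q'/Q-2\beta'$ is independent of $r$.

Multiplied by $Q$, equation \eqref{Beq} becomes
\[
W(\beta W'-\beta'W-\chi W)+\tfrac12\chi KQ=(f_\tau r^2+f_\psi)W+f_ZQ .
\]
The polynomials $W$ and $Q$ are coprime, and
$\beta W'-\beta'W=\beta_1(Er^2-L)+2r(E\beta_0-L\beta_2)$. Therefore
\begin{equation}\label{rel}
f_Z=\tfrac12\chi K,\qquad f_\tau=(\beta_1-\chi)E,\qquad
f_\psi=-(\beta_1+\chi)L,\qquad E\beta_0=L\beta_2 .
\end{equation}
In particular $\beta_1$ and $\chi$ are the same for $j=1$ and $j=2$.

Suppose that $f_\tau,f_\psi,f_Z$ do not all vanish. Then $\beta\ne0$ for generic
$c$ and for both values of $j$. There are two cases for each $Q_j$.

If $Q$ is a multiple of $r^k$, then $\beta_0=0$ or $\beta_2=0$, and by \eqref{rel}
both vanish. So $\beta=\beta_1r$ and $\chi/\beta_1=k-2$ is a constant.

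If $Q$ is not a monomial, it cannot have two distinct roots on the Riemann sphere.
For then $\beta$ would be a multiple of a fixed quadratic form, the relation
$E\beta_0=L\beta_2$ would force $\beta_0=\beta_2=0$, and the only roots would be $0$
and $\infty$. So $Q$ is a multiple of $(r-\rho)^4$ with $\rho\ne0$. By \eqref{rel}
and $\beta(\rho)=0$ we have $\beta=\beta_1\big(r-\rho W(r)/W(\rho)\big)$. Evaluating
$\chi$ at $\rho$ gives $\chi=2\beta'(\rho)$, that is,
\[
\frac\chi{\beta_1}=2\,\frac{L-E\rho^2}{L+E\rho^2}.
\]
This function of $c$ is not constant, and it determines $\rho^2$.

By \eqref{hyp} the second case occurs for at least one $j$. It must then occur for
both, with $\rho_1^2=\rho_2^2\ne0$. But $Q$ and $\tilde Q$ are real, so $\rho_1$ is
real and $\rho_2$ is purely imaginary. This is a contradiction.
\end{proof}

Suppose that some conformal Killing tensor of \eqref{carter} is not in
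$\mathcal P$. By Lemmas~\ref{kernel} and~\ref{nilp}, applying a suitable product of
$\partial_\tau,\partial_\psi,Z$ to it gives a tensor outside $\mathcal P$ whose
three derivatives lie in $\mathcal P$. This contradicts Lemmas~\ref{unip}
and~\ref{kernel}. Hence $\bigoplus\KS^{n,n}=\mathcal P$ for the metric
\eqref{carter}.

\subsection{The spherically symmetric case}

With $x=1/r$, the metric \eqref{static} is conformal to
$q\,dt^2-dx^2/q-d\Omega^2$, where
\[
q(x)=-\tfrac13\Lambda+x^2-2mx^3+e^2x^4
\]
has degree three or four. With $u=qp_x$, the null cone is $u^2=E^2-Kq(x)$. The null
geodesics are generated by
\[
u\,\partial_x-(E/q)\,\partial_t+|\mathbf L|\,\partial_\varphi,
\]
where $\varphi$ is the angle of rotation about the axis $\mathbf L$. By homogeneity
we may take $\mathbf L$ real with $|\mathbf L|=1$, and let $E$ and $x$ be complex.

We first note that, on the elliptic curve $u^2=E^2-q(x)$,
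\begin{equation}\label{nonzero}
dx/u^3\ \text{has a non-zero period for generic }E .
\end{equation}
Otherwise, since $\partial_E(dx/u)=-E\,dx/u^3$, the period lattice of $dx/u$ would
be independent of $E$. So would its Weierstrass invariants, and hence the
discriminant of $E^2-q$. But this discriminant is non-zero for generic $E$ and
vanishes when $E^2$ is a critical value of $q$.

The sphere is simply connected, so local conformal Killing tensors extend over it.
Those of a given rank form a finite dimensional representation $V$ of $SO(3)$. Thus
each $f\in V$ is a trigonometric polynomial in $\varphi$, and each of its Fourier
components is conserved. If $\partial_tf=\mu f$, then on the level set of
$(E,\mathbf L)$ the $k$th component is a constant times
\[
e^{\mu t+ik\varphi}\exp\int\eta,\qquad \eta=\Big(\frac{\mu E}q-ik\Big)\frac{dx}u .
\]
The constant is a linear functional on the $\mu$-eigenspace, and continuation along
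a cycle multiplies it by $\exp\oint\eta$. If the $k$th component of $f$ is not
identically zero, then for some $\mathbf L$ and all $E$ in an open set
$\exp\oint\eta$ is an eigenvalue of a monodromy operator. These eigenvalues form a
countable set, so the periods of $\eta$ are independent of $E$. Since
\[
\partial_E\eta=-(\mu-ikE)\,dx/u^3,
\]
statement \eqref{nonzero} gives $\mu=k=0$.

Thus $\partial_t$ is nilpotent on $V$. Moreover, any $f$ with $\partial_tf=0$ is
annihilated separately by $u\partial_x$ and by the geodesic flow of the sphere.
Write such an $f$ as $A+uB$, where $A,B$ are polynomials in $E$ and in the momenta
of the sphere. As in \eqref{inj}, $B=0$ and $\partial_xA=0$. So $f$ is a polynomial
in $E$ whose coefficients are Killing tensors of the sphere. These are polynomials
in $\mathbf L$ \cite{Thompson}, and so $f\in\mathcal P$.

If $\partial_t\ne0$ on $V$, there is $f\in V$ with
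$0\ne f_t=\partial_tf\in\mathcal P$. Fix $\mathbf L$ such that $f_t$ is a non-zero
polynomial in $E$. The mean of $f$ over $\varphi$ has the form $tf_t+A+uB$, with
$A,B$ polynomial in $E$, and conservation gives
\[
(E^2-q)\,\partial_xB-\tfrac12q'B=f_tE/q .
\]
As in \eqref{inj}, the homogeneous equation has no non-zero solution polynomial in
$E$. So $B$ is single valued, and $uB$ is a primitive of $f_tE\,dx/(qu)$. Hence the
periods of $E\,dx/(qu)$ vanish. The $E$-derivative of this differential is
$-dx/u^3$, which contradicts \eqref{nonzero}. Therefore
$\bigoplus\KS^{n,n}=\mathcal P$ for the metric \eqref{static} as well.

\subsection{Chiral Killing spinors and the basis}

\begin{proof}[Proof of Theorem~\ref{KSthm}]
Only the statement about $\KS^{n,n+4}$ remains. Regard $\pi$ and $\bar\pi$ as
independent variables. We claim that if $G\in\mathcal P$ is divisible by $\kappa$ as
a polynomial in $\pi,\bar\pi$, then $G\in K\mathcal P$.

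Such a $G$ vanishes when $\pi_A$ is proportional to $o_A$. The corresponding
covectors $p$ fill the complex plane spanned by the vectors $\ell$ and $\mm$ of the
principal null tetrad, and $K=0$ on this plane. For \eqref{carter}, the restrictions
of $\ell$ and $\mm$ to the span of $\partial_\tau,\partial_\psi$ are non-zero
multiples of $d\tau+y^2d\psi$ and $d\tau-r^2d\psi$. So $(E,L)$ takes all values, and
$G(E,L,0)=0$. For \eqref{static}, the $\ell$ component makes $E$ arbitrary, and
$\mathbf L$ is an arbitrary multiple of a complex null vector tangent to the sphere.
As the point varies, $(E,\mathbf L)$ fills an open subset of the irreducible cone
$L_1^2+L_2^2+L_3^2=0$. The claim follows in both cases.

Let $Y\in\KS^{n,n+4}$. Then $\kappa^2Y\in\mathcal P$, so $\kappa^2Y=KG_1$ with
$G_1\in\mathcal P$. This gives $\kappa Y=\bar\kappa G_1$. Since $\kappa$ and
$\bar\kappa$ are coprime, $\kappa$ divides $G_1$. So $G_1=KG_2$ with
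$G_2\in\mathcal P$, and $Y=\bar\kappa^2G_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kerrthm}]
The generators of $\mathcal P$ are real and algebraically independent. By
Theorem~\ref{KSthm}, the monomials $s$ of degree $w+1$ form a real basis of
$\KS_\R^{w+1,w+1}$. For even $w\ge2$, the spinors $\bar\kappa^2s$ and
$i\bar\kappa^2s$, with $s$ a monomial of degree $w-1$, form a real basis of
$\KS^{w-1,w+3}$. By Theorem~\ref{lift} these are the images under $I_w$ of the
listed currents of weight $w$. Theorem~\ref{general} and induction on $w$ now give
the basis and the spanning statement.

There are $\lfloor(n+2)^2/4\rfloor$ monomials of degree $n$ in $E,L,K$, and
$\binom{n+3}3$ in $E,L_1,L_2,L_3$. This gives the table. Finally, a conformal change
of metric alters neither \eqref{ME} nor the notions of conservation law and weight.
\end{proof}

\section{Concluding Remarks}\label{conclude}

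The form of the classification in \cite{AP} holds on every spacetime: there are no
conservation laws of degree higher than two in the field, and the leading terms of
quadratic laws are Killing spinors of the same types and parities as in flat space.
For the Kerr--Newman--(anti) de Sitter black holes, every Killing spinor of these
types comes from a conservation law, and all such spinors have been found.

Theorem~\ref{KSthm} has two further consequences for these black holes. First, by
Lemma~\ref{symbol}, \eqref{symbols} and induction on the order, every symmetry
operator is a complex linear combination of products of Lie derivatives along
Killing vectors, powers of $\A_\kappa$, and at most one factor $\B_\kappa$. Second,
every Killing tensor of any rank is a polynomial in the metric, the Killing vectors
and the Carter tensor. Indeed, it agrees with such a polynomial on the null cone,
and the difference is $g^{ab}p_ap_b$ times a Killing tensor of lower rank.

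Some questions remain. Proposition~\ref{counter} shows that the image of $I_w$ can
be a proper subspace, and we have not found curvature conditions that describe it
for an arbitrary metric in every weight. Among the type D solutions, we have not
treated the monomial pairs excluded in \eqref{hyp}, nor the limiting cases that have
neither of the forms \eqref{carter} and \eqref{static}, such as the C-metric and the
non-rotating Taub--NUT metric. Theorems~\ref{general} and~\ref{lift} apply to them,
but their Killing spinors of higher valence have still to be determined.

\begin{thebibliography}{99}

\bibitem{AP} S. C. Anco and J. Pohjanpelto, Classification of local conservation
laws of Maxwell's equations, Acta Appl. Math. {\bf 69} (2001) 285;
arXiv:math-ph/0108017.

\bibitem{AP2} S. C. Anco and J. Pohjanpelto, Conserved currents of massless fields
of spin $s\ge1/2$, Proc. R. Soc. Lond. A {\bf 459} (2003) 1215.

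\bibitem{PA} J. Pohjanpelto and S. C. Anco, Generalized symmetries of massless free
fields on Minkowski space, SIGMA {\bf 4} (2008) 004.

\bibitem{KMW} E. G. Kalnins, R. G. McLenaghan and G. C. Williams, Symmetry operators
for Maxwell's equations on curved space-time, Proc. R. Soc. Lond. A {\bf 439} (1992)
103.

\bibitem{ABB} L. Andersson, T. B\"ackdahl and P. Blue, Second order symmetry
operators, Class. Quantum Grav. {\bf 31} (2014) 135015. Theorem numbers refer to
arXiv:1402.6252.

\bibitem{ABB2} L. Andersson, T. B\"ackdahl and P. Blue, A new tensorial conservation
law for Maxwell fields on the Kerr background, arXiv:1412.2960.

\bibitem{ABB3} L. Andersson, T. B\"ackdahl and P. Blue, Spin geometry and
conservation laws in the Kerr spacetime, arXiv:1504.02069.

\bibitem{GF} A. M. Grant and \'E. \'E. Flanagan, Conserved currents for
electromagnetic fields in the Kerr spacetime, arXiv:1910.08645.

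\bibitem{Vollmer} A. Vollmer, Killing tensors in stationary and axially symmetric
space-times, arXiv:1602.08968.

\bibitem{Ziglin} S. L. Ziglin, Branching of solutions and nonexistence of first
integrals in Hamiltonian mechanics I, Funct. Anal. Appl. {\bf 16} (1982) 181.

\bibitem{PR} R. Penrose and W. Rindler, \emph{Spinors and Space-Time}, Vols.~1
and~2 (Cambridge University Press, 1984, 1986).

\bibitem{Carter} B. Carter, Hamilton--Jacobi and Schr\"odinger separable solutions
of Einstein's equations, Commun. Math. Phys. {\bf 10} (1968) 280.

\bibitem{PD} J. F. Pleba\'nski and M. Demia\'nski, Rotating, charged, and uniformly
accelerating mass in general relativity, Ann. Phys. {\bf 98} (1976) 98.

\bibitem{WP} M. Walker and R. Penrose, On quadratic first integrals of the geodesic
equations for type $\{22\}$ spacetimes, Commun. Math. Phys. {\bf 18} (1970) 265.

\bibitem{FKK} V. P. Frolov, P. Krtou\v s and D. Kubiz\v n\'ak, Black holes, hidden
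symmetries, and complete integrability, Living Rev. Relativ. {\bf 20} (2017) 6.

\bibitem{BCEG} T. Branson, A. \v Cap, M. Eastwood and A. R. Gover, Prolongations of
geometric overdetermined systems, Int. J. Math. {\bf 17} (2006) 641;
arXiv:math/0402100.

\bibitem{Wald} R. M. Wald, On identically closed forms locally constructed from a
field, J. Math. Phys. {\bf 31} (1990) 2378.

\bibitem{Eastwood} M. Eastwood, Higher symmetries of the Laplacian, Ann. of Math.
{\bf 161} (2005) 1645.

\bibitem{Eisenhart} L. P. Eisenhart, \emph{Riemannian Geometry} (Princeton
University Press, 1926).

\bibitem{Thompson} G. Thompson, Killing tensors in spaces of constant curvature,
J. Math. Phys. {\bf 27} (1986) 2693.

\end{thebibliography}

\end{document}
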